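# Positselski's Koszulity conjecture mod 2 in cohomological dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski conjectured that the Milnor ring $K^M_*(F)/p$ of a field containing a primitive $p$-th root of unity is Koszul, and that every ideal generated by one linear form has a linear resolution. We prove both statements for $p=2$ and all fields of cohomological 2-dimension at most three. We also prove them for all fields of transcendence degree at most one over $\mathbb Q$. In virtual dimension two we prove the stronger property of universal Koszulity. The method adapts the Koszul filtration that Mastroeni and McCullough constructed for Chow rings of matroids.

## 1. Introduction

Let $F$ be a field containing a primitive $p$-th root of unity, and put
$$A=A(F)=K^M_*(F)/p .$$
By the Rost–Voevodsky theorem [V], $A\cong H^*(F,\mathbb F_p)$. Call an ideal *linear* if it is generated in degree one.

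* **Koszulity Conjecture** ([PV], [P14, §0.2]). The algebra $A$ is Koszul: $\operatorname{Tor}^A_i(\mathbb F_p,\mathbb F_p)_j=0$ for $i\ne j$.
* **Module Koszulity Conjecture 2** ([P05], [P14, §0.4]). For every $c\in A_1$, the ideal $cA$ has a linear free resolution.
* **Universal Koszulity Conjecture** ([MPPT]). If $A_1$ is finite-dimensional, then $A$ is *universally Koszul*: every linear ideal has a linear free resolution.

The first conjecture strengthens the Bloch–Kato statement that Galois cohomology is a quadratic algebra. See [P11] for its interpretation in terms of mixed Tate motives.

### Previous results

Positselski [P14] proved the first conjecture for local and global fields, using class field theory and Gröbner bases. He proved the second for local fields, and for global fields under the assumption $c^2=0$.

Mináč, Pasini, Quadrelli and Tân [MPQT1] proved Koszulity when the maximal pro-$p$ Galois group is of elementary type. Mináč, Palaisti, Pasini and Tân [MPPT] proved universal Koszulity in that case, which includes $p=2$ and $|F^\times/F^{\times2}|\le 32$. There are also results for one-relator groups [Q] and mild groups [MPQT2], and permanence results [Pa]. See [BQ, §1.3] for a recent account.

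To my knowledge, Koszulity was not known for any of $\mathbb C(s,t)$, $\mathbb Q_\ell(t)$ or $\mathbb Q(t)$.

### New results

A field has *stability index at most two* if every set of its orderings defined by finitely many inequalities $a_i<0$ can be defined by two such inequalities. This condition is vacuous if the field has no orderings.

**Theorem A.** *Let $p=2$ and $\operatorname{char}F\neq2$. Suppose that $K_4^M(F(\sqrt{-1}))/2=0$ and that $F$ has stability index at most two. Then $A$ is Koszul. Moreover, for every symbol $\alpha=\{a_1,\dots,a_m\}$, the ideal $\alpha A$ has a linear free resolution.*

Thus the first two conjectures hold at $p=2$ for every field with $\operatorname{cd}_2F\le3$. They hold in particular for all fields of characteristic $\ne2$ whose transcendence degree is

* at most 3 over an algebraically closed field,
* at most 2 over a finite field,
* at most 1 over a nonarchimedean local field, or
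* at most 1 over $\mathbb Q$ (see §3).

**Theorem B.** *Let $p=2$ and $\operatorname{char}F\ne2$. If $K_3^M(F(\sqrt{-1}))/2=0$, then $A$ is universally Koszul.*

No finiteness assumption on $A_1$ is needed. Theorem B covers function fields of real and complex surfaces. It also covers all global fields of characteristic $\neq 2$, and so removes the assumption $c^2=0$ from [P14].

**Theorem C.** *Let $p$ be odd, let $F$ contain a primitive $p$-th root of unity, and suppose $\operatorname{cd}_pF\le2$. Then $A$ is universally Koszul in each of the following cases:*

1. *$p=3$;*
2. *every finite extension of $F$ has $p$-power degree;*
3. *$F$ is a global field.*

These theorems settle the conjectures in the stated ranges. I do not prove them for arbitrary fields.

### Method

Mastroeni and McCullough [MM] prove that the Chow ring of a matroid is Koszul without using a quadratic Gröbner basis. They use three facts:

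* The annihilator of a hyperplane variable is linear.
* The quotient by this annihilator is a Chow ring of smaller rank, and the relevant colon ideals can be computed there.
* An ordering of the hyperplanes controls how their principal ideals intersect.

Together these give a Koszul filtration in the sense of Conca, Trung and Valla [CTV].

We follow this plan, with $B_y=A/\operatorname{Ann}(y)$, for $y\in A_1$, in the role of restriction to a hyperplane. Annihilators are linear by a theorem of Orlov, Vishik and Voevodsky. In dimension three, $B_y$ behaves like a Milnor ring of dimension two, and its linear ideals form a Koszul filtration (§4).

We have no analogue of the ordering of hyperplanes. Instead we use all generators of an annihilator at once, and show that the relations among them are generated by relations with at most three terms (§5). This is enough to close the induction (§6).

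## 2. Regularity and Koszul filtrations

In this section $A$ is a connected graded-commutative algebra over a field $k$, generated in degree one. Modules are nonnegatively graded. Nothing is assumed to be finitely generated. We write $M(-1)_j=M_{j-1}$.

Call $M$ **$(r,n)$-regular** if
$$\operatorname{Tor}^A_i(k,M)_j=0\qquad\text{whenever } i\le n \text{ and } j>i+r .$$
Call $M$ **$r$-regular** if this holds for all $n$. So $A$ is Koszul if and only if $k$ is $0$-regular. It is universally Koszul if and only if $A/J$ is $0$-regular for every linear ideal $J$.

For an exact sequence $0\to M'\to M\to M''\to0$, the long exact sequence of Tor gives three rules.

* **(R1)** If $M'$ and $M''$ are $(r,n)$-regular, so is $M$.
* **(R2)** If $M$ is $(r,n)$-regular and $M'$ is $(r+1,n-1)$-regular, then $M''$ is $(r,n)$-regular.
* **(R3)** If $M$ is $(r,n)$-regular and $M''$ is $(r-1,n+1)$-regular, then $M'$ is $(r,n)$-regular.

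Tor commutes with direct sums and filtered colimits, so (R1) extends to well-ordered filtrations. We need two more rules.

* **(R4)** If $k$ is $(0,n)$-regular and $M$ vanishes in degrees $>r$, then $M$ is $(r,n)$-regular.
* **(R5)** Suppose a quotient algebra $B$ of $A$ is $(0,n)$-regular over $A$. Then every $B$-module that is $0$-regular over $B$ is $(0,n)$-regular over $A$.

For (R4), filter $M$ by degree. For (R5), apply (R2) along a linear $B$-free resolution.

The next lemma is the Koszul filtration argument of [CTV] and [C].

**Lemma 2.1.** *Suppose that $(WA:x)$ is linear for every finite-dimensional subspace $W\subseteq A_1$ and every $x\in A_1\setminus W$. Then $A$ is universally Koszul.*

*Proof.* We show by induction on $n$ that $A/J$ is $(0,n)$-regular for every linear $J$. The case $n=0$ is clear. For $n>0$, consider
$$0\to \big(A/(WA:x)\big)(-1)\to A/WA\to A/(WA+xA)\to0 .$$
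The left term is $(1,n-1)$-regular by the induction hypothesis. By (R2) and induction on $\dim W$, the module $A/WA$ is $(0,n)$-regular for every finite-dimensional $W$. A general $A/J$ is a filtered colimit of these modules. ∎

## 3. Input from field theory

In §§3–6 we take $p=2$, $k=\mathbb F_2$ and $A=A(F)$. This algebra is commutative. We write $V=A_1$ additively, $\{a\}\in V$ for the class of $a\in F^\times$, and $\rho=\{-1\}$. Then $v^2=\rho v$ for all $v\in V$. A *symbol* is a product of elements of $V$.

**(F1)** Let $x=\{a\}\neq0$ and $E=F(\sqrt a)$. The sequence
$$A_{n-1}\xrightarrow{\,x\,}A_n\longrightarrow A_n(E)\xrightarrow{\,N\,}A_n\xrightarrow{\,x\,}A_{n+1}$$
is exact, and the norm $N$ is $A$-linear. This is Arason's exact sequence [Ar] combined with [V].

**(F2)** If $\alpha$ is a nonzero symbol, then $\operatorname{Ann}(\alpha)$ is a linear ideal [OVV, Theorem 3.3].

It suffices to know (F2) in characteristic zero. In odd characteristic, choose a complete discretely valued field $F'$ of characteristic zero with residue field $F$. Lifting units gives a ring map $A(F)\to A(F')$, and specialization [Mi, §2] is a ring retraction of it. Hence (F2) for $F'$ implies (F2) for $F$.

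### Orderings

For a module $M$, put $M^\infty=M[\rho^{-1}]_0$. This is an exact functor, and there are maps $M_m\to M^\infty$ given by $f\mapsto f/\rho^m$.

The ring $\mathcal C=A^\infty$ is Boolean, because it is generated by the idempotents $v/\rho$. Its homomorphisms to $\mathbb F_2$ correspond to homomorphisms $\chi:F^\times\to\mathbb F_2$ satisfying $\chi(-1)=1$ and $\chi(a)\chi(1-a)=0$. These are exactly the orderings of $F$, with $\chi(a)=1$ meaning $a<0$.

By Stone duality, $\mathcal C$ is therefore the ring of continuous $\mathbb F_2$-valued functions on the space of orderings. Write $\bar f\in\mathcal C$ for the image of a homogeneous $f\in A$. Consider the condition

$$(\mathrm H_d)\qquad A_m\to\mathcal C\ \text{ is injective for } m>d \text{ and surjective for } m\ge2 .$$

If $F$ has no orderings, then $\mathcal C=0$, and $(\mathrm H_d)$ just says $A_{d+1}=0$.

**Lemma 3.1.** *The hypothesis of Theorem B implies $(\mathrm H_2)$. The hypotheses of Theorem A imply $(\mathrm H_3)$.*

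*Proof.* Suppose $A_{d+1}(F(\sqrt{-1}))=0$. Then $\rho:A_m\to A_{m+1}$ is surjective for $m\ge d$ and injective for $m>d$. This follows from (F1) if $\rho\ne0$, and it is trivial if $\rho=0$. So $A_m\to\mathcal C$ is surjective for $m\ge d$ and injective for $m>d$. Taking $d=2$ proves the first claim.

For the second claim it remains to prove surjectivity in degree two. The ring $\mathcal C$ is spanned by the images of symbols, which are the indicator functions of the sets $\{a_1<0,\dots,a_m<0\}$. If the stability index is at most two, all of these functions come from $A_2$. ∎

Fields of transcendence degree at most one over $\mathbb Q$ satisfy the hypotheses of Theorem A. First, $\operatorname{cd}_2F(\sqrt{-1})\le3$ by [S, II.4]. Second, Bröcker's theorem ([Br]; see [L, §§12–13]) bounds the stability index by
$$1+\sup_v\dim_{\mathbb F_2}\Gamma_v/2\Gamma_v ,$$
where $v$ runs over the valuations with formally real residue field and $\Gamma_v$ is the value group. Such a valuation is trivial on $\mathbb Q$. Hence $\Gamma_v$ embeds in $\mathbb Q$, and the bound is at most two.

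**Lemma 3.2.** *Assume $(\mathrm H_d)$. Let $\beta_1,\dots,\beta_s\in A_{d-1}$ with $s\ge1$, and let $f\in A_m$ with $m\ge2$. If $\bar f\,\bar\beta_1\cdots\bar\beta_s=0$, then $f\in\sum_i\operatorname{Ann}(\beta_i)$.*

*Proof.* Put $\varphi_i=\bar f\,\bar\beta_1\cdots\bar\beta_{i-1}(1-\bar\beta_i)$. Then $\sum_i\varphi_i=\bar f$ and $\varphi_i\bar\beta_i=0$.

For $i\ge2$, lift $\varphi_i$ to $f_i\in A_m$, and put $f_1=f-\sum_{i\ge2}f_i$. Each $f_i\beta_i$ has degree greater than $d$ and maps to zero in $\mathcal C$. So $f_i\beta_i=0$. ∎

**Lemma 3.3.** *Suppose $k$ is $(0,n)$-regular. If $M_m\to M^\infty$ is injective for $m>r$ and surjective for $m=r$, then $M$ is $(r,n)$-regular.*

*Proof.* The $\rho$-power torsion submodule $T\subseteq M$ vanishes in degrees $>r$. So does $M'/\rho M'$, where $M'=M/T$. Both are $(r,n)$-regular by (R4).

Multiplication by $\rho$ is injective on $M'$ and induces zero on $\operatorname{Tor}^A(k,M')$. Hence $\operatorname{Tor}_i^A(k,M')$ embeds in $\operatorname{Tor}_i^A(k,M'/\rho M')$. Now apply (R1). ∎

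## 4. The Koszul filtration in dimension two

**Proposition 4.1.** *Assume $(\mathrm H_d)$ with $d\ge2$. Let $\alpha$ be a nonzero symbol of degree $d-2$, with $\alpha=1$ if $d=2$. Then $B=A/\operatorname{Ann}(\alpha)$ is universally Koszul.*

*Proof.* We verify the hypothesis of Lemma 2.1 for $B$. Let $W\subseteq V$ be finite-dimensional, and let $x\in V$ have image in $B_1$ outside the image of $W$. The preimage in $A$ of $(WB:x)$ is
$$J=\{f\in A:\ \alpha xf\in\alpha WA\},$$
and $J_0=0$.

For $w\in W$, put $\beta_w=\alpha(x+w)$. This is a nonzero symbol of degree $d-1$, so $\operatorname{Ann}(\beta_w)$ is linear by (F2). If $f\beta_w=0$, then $\alpha xf=\alpha wf$. Hence $\operatorname{Ann}(\beta_w)\subseteq J$, and therefore $\operatorname{Ann}(\beta_w)\subseteq J_1A$.

Now let $f\in J_m$ with $m\ge2$. At an ordering where every $\bar\beta_w$ equals $1$, we have $\bar\alpha=\bar x=1$ and $\bar w=0$ for all $w\in W$. The relation $\alpha xf\in\alpha WA$ then forces $\bar f=0$ at that ordering. Thus $\bar f\prod_{w}\bar\beta_w=0$, and Lemma 3.2 gives
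$$f\in\sum_{w\in W}\operatorname{Ann}(\beta_w)\subseteq J_1A .$$
So $J$ is linear, and hence so is $(WB:x)$. ∎

**Proof of Theorem B.** Apply Lemma 3.1 and Proposition 4.1 with $d=2$ and $\alpha=1$. ∎

## 5. Relations in an annihilator

The results of this section hold for every field of characteristic $\ne2$.

The first lemma describes how two principal ideals intersect. It is part of the biquadratic exact sequences studied by Merkurjev and Tignol [MT] and by Kahn, which Positselski [P05] derived from the Milnor conjecture. I include a proof by his method of permutation modules.

**Lemma 5.1.** *Let $y,z\in V$ be linearly independent, and let $f,g\in A_n$ satisfy $yf+zg=0$. Then there is $h\in A_n$ with*
$$yh=yf,\qquad zh=zg,\qquad (y+z)h=0 .$$

*Proof.* Put $(w_1,w_2,w_3)=(y,z,y+z)$ and $W=\langle y,z\rangle$. Let $E_i/F$ be the quadratic extension defined by $w_i$, and let $G$ be the Galois group of the compositum. We regard each $w_i$ as a character of $G$.

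Let $\Lambda_0=\bigoplus_i\mathbb Z_2[\operatorname{Gal}(E_i/F)]$, with permutation basis $\epsilon_i,\epsilon_i'$. Put $\nu_i=\epsilon_i+\epsilon_i'$. Define a $G$-map
$$\Lambda_1=\mathbb Z_2[G]\oplus\mathbb Z_2^2\longrightarrow\Lambda_0$$
by sending the three module generators to $\epsilon_1+\epsilon_2+\epsilon_3$, $\nu_1-\nu_2$ and $\nu_2-\nu_3$.

In the cokernel $Y$, the $\nu_i$ have a common image $\nu$. The remaining relations are
$$\epsilon_1+\epsilon_2+\epsilon_3=0,\qquad 2\epsilon_i+2\nu=0\quad(i=1,2,3).$$
Summing gives $6\nu=0$, so $2\nu=0$ and $2\epsilon_i=0$. Thus $Y$ has $\mathbb F_2$-basis $\nu,\epsilon_1,\epsilon_2$. Both lattices have rank six and $Y$ is finite, so $\Lambda_1\to\Lambda_0$ is injective.

There is also an exact sequence $0\to\mathbb F_2\nu\to Y\to W\to0$, with $\epsilon_i\mapsto w_i$. We have $\gamma\epsilon_i=\epsilon_i+w_i(\gamma)\nu$ for $\gamma\in G$. So the connecting map $W\otimes A_n\to A_{n+1}$ is multiplication. Consequently $y\otimes f+z\otimes g$ lifts to $H^n(F,Y)$.

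We now use continuous cohomology [T]. For every finite extension $E/F$, the map $H^n(E,\mathbb Z_2(n))\to H^n(E,\mathbb F_2)$ is onto, because products of Kummer classes lift. Hence $H^{n+1}(E,\mathbb Z_2(n))$ has no 2-torsion. By Shapiro's lemma, neither does $H^{n+1}(F,\Lambda_1(n))$. Since $Y(n)=Y$ is killed by $2$, the map
$$\bigoplus_iH^n(E_i,\mathbb Z_2(n))=H^n(F,\Lambda_0(n))\longrightarrow H^n(F,Y)$$
is onto.

It follows that $y\otimes f+z\otimes g=\sum_i w_i\otimes h_i$, where $h_i$ is a norm from $E_i$. By (F1), $w_ih_i=0$. Comparing coefficients gives $f=h_1+h_3$ and $g=h_2+h_3$. Take $h=h_3$. ∎

Fix $0\ne x\in V$ and put $U=\operatorname{Ann}(x)_1$. For $y\in V$, write $B_y=A/\operatorname{Ann}(y)$. Define
$$P_0=\bigoplus_{y\in U}B_y\,e_y,\qquad \deg e_y=0 .$$
Note that $B_0=0$, so $e_0=0$. Let $M$ be $\operatorname{Ann}(x)$ with its degrees lowered by one. By (F2), the map $e_y\mapsto y$ gives an exact sequence
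$$0\to K\to P_0\xrightarrow{\ \pi\ }M\to0. \tag{1}$$

For each two-dimensional subspace $\tau=\{0,y,z,y+z\}$ of $U$, put
$$\delta_\tau=e_y+e_z+e_{y+z}\in K .$$
Let $D\subseteq K$ be the submodule generated by all the $\delta_\tau$. Modulo $D$, the map $y\mapsto e_y$ is additive.

**Corollary 5.2.** *Every element of $K$ of the form $fe_y+ge_z$ lies in $D$.*

*Proof.* We may assume the element is homogeneous. If $y$ and $z$ are dependent, it is zero, because $\pi$ is injective on each summand. Otherwise it equals $h\delta_{\langle y,z\rangle}$, with $h$ as in Lemma 5.1. ∎

A **three-term relation** is an element
$$v_1e_{y_1}+v_2e_{y_2}+v_3e_{y_3}\in K,\qquad v_i\in V,\quad y_i\in U .$$

**Proposition 5.3.** *The module $K$ is generated by $D$ and the three-term relations.*

*Proof.* Let $E=F(\theta)$ be the quadratic extension defined by $x$. We first present $A(E)$ as an $A$-module, using the polynomial method of Milnor [Mi] and Bass–Tate [BT].

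Let $A'\subseteq A(F(t))$ be the subalgebra generated by $A$ and the classes $\ell_a=\{t-a\}$, for $a\in F$. For $a\ne b$, the identity $\frac{t-a}{b-a}+\frac{t-b}{a-b}=1$ gives a Steinberg relation. Thus
$$\ell_a\ell_b=\{a-b\}\ell_a+\{b-a\}\ell_b\quad(a\neq b),\qquad \ell_a^2=\rho\ell_a. \tag{2}$$
So $1$ and the $\ell_a$ span $A'$ over $A$. They form a basis, as one sees from the residue maps at $t=a$ and the injectivity of $A\to A(F(t))$.

Put $u_a=\theta-a$ for $a\in F$, and put $u_\infty=1$ and $\ell_\infty=0$. Every element of $E^\times$ is uniquely of the form $\lambda u_a$, with $\lambda\in F^\times$ and $a\in F\cup\{\infty\}$. Let $I\subseteq A'$ be the ideal generated by the elements
$$r=\ell_a+\ell_b+\ell_c+\{\lambda\},\qquad\text{where } u_au_b=\lambda u_c. \tag{3}$$

Specialization at the minimal polynomial of $\theta$ gives a ring map $A'/I\to A(E)$ sending $\ell_a$ to $\{u_a\}$. We construct its inverse. By (3), the rule $\lambda u_a\mapsto\{\lambda\}+\ell_a$ is a homomorphism $E^\times\to(A'/I)_1$. If two elements of $E^\times$ sum to $1$, then so do the polynomials of degree at most one that represent them. So this homomorphism respects the Steinberg relations, and it extends to the required inverse. Hence $A'/I\cong A(E)$.

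By (F1), the norm now induces an isomorphism of $A$-modules
$$A'/(A+I)\xrightarrow{\ \sim\ }\operatorname{Ann}(x),\qquad \ell_a\mapsto y_a:=N\{u_a\}. \tag{4}$$
Every element of $U$ is one of the $y_a$. As an $A$-module, $I$ is generated by the elements $r$ and $r\ell_d$, with $r$ as in (3) and $d\in F$.

Let $K'$ be generated by $D$ and the three-term relations. Define a surjective $A$-linear map
$$\psi:A'/A\to P_0/K',\qquad \ell_a\mapsto e_{y_a}.$$
The composite $\pi\psi$ is the map induced by the norm.

For $r$ as in (3), taking norms gives $y_a+y_b+y_c=0$. So $\psi(r)=0$.

By (2), $r\ell_d$ is a combination of $\ell_a,\ell_b,\ell_c,\ell_d$ with coefficients in $V$. Modulo $D$ we may replace $e_{y_c}$ by $e_{y_a}+e_{y_b}$. So $\psi(r\ell_d)$ is represented by an element
$$v_1e_{y_a}+v_2e_{y_b}+v_3e_{y_d}.$$
This element lies in $K$ by (4), so it is a three-term relation. Hence $\psi(r\ell_d)=0$.

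By (4), $\psi$ therefore induces a surjective right inverse of $\pi:P_0/K'\to M$. It follows that $K'=K$. ∎

## 6. Proof of Theorem A

By Lemma 3.1, condition $(\mathrm H_3)$ holds. We may assume $V\ne0$. We prove the following statement by induction on $n$:

$$(\ast_n)\qquad B_y \text{ is } (0,n)\text{-regular over } A\text{ for every } 0\neq y\in V .$$

The case $n=0$ is clear. Assume $(\ast_n)$.

Each $B_y$ with $y\ne0$ is universally Koszul, by Proposition 4.1. So (R5) gives:

> **(†)** If $J$ is a linear ideal containing $\operatorname{Ann}(y)$ for some $y\ne0$, then $A/J$ is $(0,n)$-regular. In particular, $k$ is $(0,n)$-regular.

Fix $x\neq0$ and use the notation of §5. We show that $K$ is $(1,n-1)$-regular by treating $K/D$ and $D$ separately.

### Step 1: $K/D$ is $(1,n)$-regular

Well-order the three-term relations and adjoin them one at a time. By Proposition 5.3, this gives an exhaustive filtration of $K/D$. Each nonzero factor has the form $(A/J)(-1)$, generated by the image of some
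$$\kappa=v_1e_{y_1}+v_2e_{y_2}+v_3e_{y_3}.$$
Put $\sigma_i=v_iy_i$. These are symbols of degree two, and $\sigma_1+\sigma_2+\sigma_3=0$.

If $f\sigma_i=0$, then the $i$-th term of $f\kappa$ vanishes, so $f\kappa\in D$ by Corollary 5.2. Hence
$$J\supseteq J':=\operatorname{Ann}(\sigma_1)+\operatorname{Ann}(\sigma_2)+\operatorname{Ann}(\sigma_3).$$
Since the factor is nonzero, all the $\sigma_i$ are nonzero. So $J'$ is linear by (F2).

Three $\mathbb F_2$-valued functions with sum zero cannot all equal $1$ at a point. Thus $\bar\sigma_1\bar\sigma_2\bar\sigma_3=0$, and Lemma 3.2 gives $A_{\ge2}\subseteq J'$. It follows that $A_{\geq 2}\subseteq J_1A$, so $J$ is linear.

Finally, $y_1\ne0$ and $J\supseteq\operatorname{Ann}(\sigma_1)\supseteq\operatorname{Ann}(y_1)$. By (†), the factor $(A/J)(-1)$ is $(1,n)$-regular. Hence so is $K/D$.

### Step 2: $D$ is $(1,n-1)$-regular

For $\tau=\langle y,z\rangle$, the annihilator of $\delta_\tau$ is $\operatorname{Ann}(y)\cap\operatorname{Ann}(z)$. So there is an exact sequence
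$$0\to A\delta_\tau\to B_y\oplus B_z\to A/(\operatorname{Ann}(y)+\operatorname{Ann}(z))\to0 .$$
The last two terms are $(0,n)$-regular, by (F2) and (†). By (R3), $A\delta_\tau$ is $(1,n-1)$-regular.

Let $P_1$ be the external direct sum of the modules $A\delta_\tau$, and write $[\tau]$ for its generators. We have an exact sequence
$$0\to L\to P_1\to D\to0,\qquad [\tau]\mapsto\delta_\tau .$$
By (R2), it suffices to show that $L$ is $(2,n)$-regular. We check the hypotheses of Lemma 3.3 with $r=2$.

*Injectivity.* The module $L$ embeds in a direct sum of modules $B_y$, and $(B_y)_m\cong yA_m\subseteq A_{m+1}$. By $(\mathrm H_3)$, the map $L_m\to L^\infty$ is therefore injective for $m\ge3$.

*Surjectivity.* There is nothing to prove if $F$ has no orderings. In general, $A_2\to\mathcal C$ is onto, so it suffices to show that $L_0$ generates $L^\infty$ over $\mathcal C$. We may check this after localizing at each ordering $\chi$, viewed as a linear form on $V$. The local rings of the Boolean ring $\mathcal C$ all equal $\mathbb F_2$.

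The localization of $P_0^\infty$ has basis $\{e_y:\ y\in U,\ \chi(y)=1\}$. The localization of $P_1^\infty$ has basis $\{[\tau]:\ \chi|_\tau\ne0\}$. Such a plane $\tau$ contains exactly two elements $y,z$ with $\chi=1$. They span $\tau$, and $[\tau]$ maps to $e_y+e_z$.

So the localized map $P_1^\infty\to P_0^\infty$ is the boundary map of the complete graph on $\{y\in U:\chi(y)=1\}$. Its kernel is spanned by triangles.

Three distinct vertices $y,z,w$ are linearly independent, since $\chi(y+z+w)=1$. Consider
$$[\langle y,z\rangle]+[\langle z,w\rangle]+[\langle w,y\rangle]+[\langle y+z,\,z+w\rangle].$$
In its image in $P_0$, each of $e_y,e_z,e_w,e_{y+z},e_{z+w},e_{w+y}$ occurs twice. So this element lies in $L_0$. Its last term vanishes at $\chi$, so it localizes to the given triangle. This proves surjectivity.

By (†) and Lemma 3.3, $L$ is $(2,n)$-regular. This completes Step 2.

### Conclusion

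By Steps 1 and 2 and (R1), $K$ is $(1,n-1)$-regular. The module $P_0$ is $(0,n)$-regular by $(\ast_n)$. Applying (R2) to (1) shows that $M$ is $(0,n)$-regular. So $\operatorname{Ann}(x)=M(-1)$ is $(1,n)$-regular.

Applying (R2) to
$$0\to\operatorname{Ann}(x)\to A\to B_x\to0$$
shows that $B_x$ is $(0,n+1)$-regular. This proves $(\ast_{n+1})$.

Therefore (†) holds for every $n$. In particular, $A$ is Koszul.

Finally, let $\alpha$ be a nonzero symbol of degree $m\ge1$, with first factor $y$. The ideal $\operatorname{Ann}(\alpha)$ is linear and contains $\operatorname{Ann}(y)$. By (†), the module $\alpha A\cong(A/\operatorname{Ann}(\alpha))(-m)$ has a linear resolution. ∎

## 7. Proof of Theorem C

Here $A_3=0$. It suffices to prove that
$$\operatorname{Ann}(x)_1\cdot A_1=A_2\qquad\text{for every } 0\ne x\in A_1. \tag{5}$$
Indeed, each colon ideal $(WA:x)$ contains $\operatorname{Ann}(x)$. By (5) it is then linear, and Lemma 2.1 applies.

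Let $E=F(\theta)$ be the Kummer extension of degree $p$ defined by $x$. The classes of norms from $E^\times$ lie in $\operatorname{Ann}(x)_1$.

*Cases 1 and 2.* The group $E^\times$ is generated by $F^\times$ and the elements $\theta-a$, for $a\in F$. In case 1 this holds because, for each $u\in E^\times$, the planes $F+F\theta$ and $u(F+F\theta)$ meet nontrivially in the three-dimensional space $E$. In case 2 it holds because polynomials of degree less than $p$ split over $F$.

As in (2), the Steinberg relations then give $A_2(E)=A_1(E)\cdot A_1$. This is the Bass–Tate argument [BT]. The corestriction $A_2(E)\to A_2$ is onto because $\operatorname{cd}_pF\le2$ [S, I.3.3]. The projection formula now gives (5).

*Case 3.* Let $0\ne\beta\in A_2\cong\operatorname{Br}(F)[p]$. Let $S$ be the finite set of places where $\beta$ is nonzero. These places are nonarchimedean, since $p$ is odd.

For $v\in S$, the norms from $E\otimes_FF_v$ have index at most $p$ in $F_v^\times$, while $|F_v^\times/F_v^{\times p}|\ge p^2$. So some local norm is not a $p$-th power. By weak approximation in $E$, there is $b\in N(E^\times)$ that is not a $p$-th power at any $v\in S$.

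The field $F(\sqrt[p]{b})$ splits $\beta$ at every place. By the Albert–Brauer–Hasse–Noether theorem, it splits $\beta$. Hence $\beta=\{b,c\}$ for some $c\in F^\times$, which proves (5). ∎
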